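\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lem}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Hs}{H_{\rm sc}}
\newcommand{\Hk}{H_{KK}}

\title{Strong unitary equivalence for extensions of\\ non-amenable $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

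\begin{document}
\maketitle

\begin{abstract}
Lin computed the strong unitary equivalence classes inside the unitary equivalence class of a full unital extension of $A$ by $B$, for $A$ amenable with the UCT and suitable stable $B$. We compute them for every non-unital $\sigma$-unital $B$ and every large extension, semisplit or not, assuming only a condition on the class $[1_A]$. We show that Lin's formula holds for all such extensions of $A$ if and only if $[1_A]$ is fixed by a $KK$-class which factors through the bootstrap class. For general $A$ the answer depends on the extension. There is a separable purely infinite simple $C^*$-algebra with the $K$-theory of $\cO_\infty$ which has, for each $m\in\{1,2,\dots,\infty\}$, an extension by the compact operators whose class splits into exactly $m$ strong classes. We also determine the strong approximate unitary equivalence classes inside an approximate class.
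\end{abstract}

\section{Introduction}

Let $A$ be a unital separable $C^*$-algebra, let $B$ be non-unital and $\sigma$-unital, and put $Q=M(B)/B$. Two unital extensions $A\to Q$ are unitarily equivalent if they are conjugate by a unitary of $Q$. They are strongly unitarily equivalent if that unitary can be chosen to lift to a unitary of $M(B)$. For $B=\K$ and $A=C(X)$ the two relations agree on essential extensions \cite{BDF}, while for $A=M_n$ the unique class splits into $n$ strong classes. The splitting is governed by the group
$$
I(\tau)=\{[v]\in K_1(Q): v\in U(Q),\ v\tau(a)=\tau(a)v\text{ for all }a\in A\}.
$$
When $B$ is stable, the strong classes in the class of $\tau$ are indexed by $K_1(Q)/I(\tau)$. The main theorem of Lin \cite[Theorem 3.7]{Lin} amounts to the formula
\begin{equation}\label{eLin}
I(\tau)=H_1(K_0(A),K_1(Q)):=\{h([1_A]):h\in{\rm Hom}(K_0(A),K_1(Q))\}.
\end{equation}
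It assumes that $A$ is in the bootstrap class $\cN$ of amenable $C^*$-algebras, that $B=C\otimes\K$ with $C$ unital, that $Q$ has a factorization property (P), and that $\tau$ is full.

Gabe, Lin and Ng \cite[Section 4]{GLN} obtained the analogous result for amenable $A$ with the Universal Coefficient Theorem (UCT) and simple $B$ with continuous scale. For stable $B$, the comparison of the strong and weak unital Ext-groups treats absorbing semisplit extensions. This comparison goes back to Skandalis; see Gabe and Ruiz \cite{GR}. Recent work of Ng and Wang \cite{NW} concerns amenable $A$ and extensions with large complement, which are not unital.

Here $A$ need not be amenable or exact, $B$ need not be stable or simple, and $\tau$ need not be semisplit. We assume that $\tau$ is \emph{large}: for each nonzero $a\in A_+$ there is $x\in Q$ with $x^*\tau(a)x=1$. This is automatic in the settings of \cite{Lin} and \cite{GLN}. In Theorem \ref{Tmain} we prove, for every $A$, that
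\begin{equation}\label{esand}
\Hs(A,Q)\subset I(\tau)\subset \Hk(A,Q),
\end{equation}
and we express the set of strong classes through $I(\tau)$. The group on the right consists of the values at $[1_A]$ of all classes in $KK^1(A,Q)$. The group on the left uses only the classes carried by Hilbert space representations of $A$.

This leads to the exact range of validity of Lin's formula (Theorem \ref{Tchar}). It holds for all large extensions of $A$ if and only if $[1_A]$ is fixed by a $KK$-class factoring through $\cN$. Likewise, $I(\tau)$ depends only on $B$ if and only if $[1_A]$ is fixed by a class carried by a Hilbert space representation, and then $I(\tau)=\Hk(A,Q)$. The first condition holds for every $A$ with the UCT. It also holds for the reduced $C^*$-algebra of every countable exact group, although some of these fail the UCT. The second holds in addition for every amenable $A$.

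One would like a formula with no condition on $A$. Theorem \ref{Tex} shows that no formula in terms of $A$, $B$ and the six-term exact sequence of $\tau$ exists, even for $B=\K$. Every subgroup of $\Z$ occurs as $I(\tau)$ for one purely infinite simple $A$ with the $K$-theory of $\cO_\infty$. Proposition \ref{Pfull} shows that largeness cannot be weakened to fullness. Finally, Theorem \ref{Tapp} gives the number of strong approximate unitary equivalence classes, which was left open in \cite[Remark 4.7]{Lin}.

For stable $B$, the first inclusion in \eqref{esand} can be extracted from the absorption theorem of Elliott and Kucerovsky \cite{EK}. For general $B$ there may be no trivial extension to absorb. We use instead the idea recalled in the introduction of \cite{Lin} for $C(X)$, where a point evaluation is realized on a corner of $Q$. We realize every irreducible representation of $A$ by isometries in $Q$. This gives a homomorphism $\K\otimes Q\to Q$ through which almost commuting unitaries can be transported.

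\section{Preliminaries}

Throughout, $A\ne\C$ is unital and separable, $B$ is non-unital and $\sigma$-unital, and $Q=M(B)/B$. Quotient maps onto corona algebras are denoted by $\pi$, and $\Ad u(x)=uxu^*$. Inner products are linear in the second variable. For stable $B$ we identify $K_1(Q)$ with $K_0(B)$ by the index map. We refer to \cite{Bl} for $KK$-theory, the UCT and Voiculescu's theorem.

\begin{Def}\label{Dlarge}
A unital homomorphism $\tau:A\to Q$ is a \emph{large extension} if for every nonzero $a\in A_+$ there is an isometry in $\tau(a)^{1/2}Q$.
\end{Def}

Since $A$ has two orthogonal nonzero positive elements, $Q$ is then properly infinite. Hence every class in $K_1(Q)$ is represented in $U(Q)$ \cite{Cu}.

Property (P) of \cite{Lin} says that $1\in\{xby:x,y\in Q\}$ for every full $b\in Q$. It makes every full unital extension large, because $x\tau(a)^{1/2}y=1$ forces $y^*\tau(a)y$ to be invertible. If $B$ is $\K$ or is simple with continuous scale (for instance, purely infinite simple), then $Q$ is purely infinite and simple; see \cite[Section 3]{GLN}. In that case every unital essential extension is large.

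Recall that $Q$ is \emph{$K_1$-injective} if $U(Q)/U_0(Q)\to K_1(Q)$ is injective. This holds if $B$ is stable \cite[Section 4]{GR} or if $Q$ is purely infinite simple \cite{Cu}. We write $\Lambda$ for the image of $U(M(B))$ in $K_1(Q)$. It is zero when $B$ is stable.

\begin{Def}\label{Dsc}
Choose countably many pairwise inequivalent irreducible representations of $A$ with faithful direct sum. Let $\lambda:A\to B(H)$ be the direct sum of countably infinitely many copies of each. For $D$ $\sigma$-unital, call a class in $KK^i(A,D)$ \emph{scalar} if it has a cycle on $H\otimes\cE$ with left action $\lambda\otimes1$. Here $\cE$ is a countably generated Hilbert $D$-module, graded if $i=0$. Put
\begin{align*}
\Hk(A,D)&=\{x_*[1_A]:x\in KK^1(A,D)\},\\
\Hs(A,D)&=\{x_*[1_A]:x\in KK^1(A,D)\text{ is scalar}\}.
\end{align*}
These are subgroups of $K_1(D)$, so sign conventions will not matter. We have
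$$
\Hs(A,D)\subset\Hk(A,D)\subset H_1(K_0(A),K_1(D)).
$$
\end{Def}

Scalar classes are a concrete form of the nuclear classes of Skandalis \cite{Sk}. We need only the following standard facts.

\begin{Lem}\label{Lsc}
Let $D$ be separable.

{\rm (1)} The Kasparov product of a scalar class in $KK^i(A,D)$ with any class in $KK^j(D,D')$ is scalar.

{\rm (2)} If $A$ or $D$ is amenable, every class in $KK^i(A,D)$ is scalar.
\end{Lem}

\begin{proof}
(1) The product has a cycle on $H\otimes(\cE\otimes_D\cE')$, doubled if $i=j=1$, and $A$ acts on the first factor.

(2) An odd class is given by a unital homomorphism $\rho:A\to M(\K\otimes D)$ and a projection $P$ commuting with it modulo $\K\otimes D$. The class depends only on the extension $\pi(P\rho(\cdot))$. By Kasparov's absorption theorem \cite[Theorem 6]{Kas}, $\rho\oplus(\lambda\otimes1)$ is unitarily equivalent to $\lambda\otimes1$ modulo $\K\otimes D$. Transporting $P\oplus0$ gives a scalar cycle. The even case follows from the odd case for $SD$, Bott periodicity and (1).
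\end{proof}

\begin{Def}\label{DUN}
We say that $A$ has \emph{property} (N) if $x_*[1_A]=[1_A]$ for some scalar $x\in KK(A,A)$. We say that $A$ has \emph{property} (U) if there are $D\in\cN$, $x\in KK(A,D)$ and $y\in KK(D,A)$ with $y_*x_*[1_A]=[1_A]$.
\end{Def}

An algebra with the UCT is $KK$-equivalent to a commutative one, so it has (U). By Lemma \ref{Lsc}, amenability and (U) each imply (N).

\begin{Lem}\label{LUN}
Let $E$ be $\sigma$-unital. If $A$ has {\rm(N)}, then $\Hs(A,E)=\Hk(A,E)$. If $A$ has {\rm(U)}, then both groups equal $H_1(K_0(A),K_1(E))$.
\end{Lem}

\begin{proof}
If $x$ witnesses (N) and $z\in KK^1(A,E)$, then $x\otimes_Az$ is scalar and has the same value at $[1_A]$ as $z$. Suppose that $D,x,y$ witness (U), and let $h:K_0(A)\to K_1(E)$. The UCT for $D$ gives $z\in KK^1(D,E)$ inducing $h\circ y_*$ on $K_0(D)$. Then $x\otimes_Dz$ is scalar and sends $[1_A]$ to $h([1_A])$.
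\end{proof}

\begin{Def}\label{Dcopy}
Let $\sigma:A\to D$ be a unital homomorphism and $\rho$ a unital representation of $A$ on $H_\rho$. A \emph{copy of $\rho$ in $\sigma$} is a linear map $S:H_\rho\to D$ such that
$$
S(\xi)^*S(\eta)=\langle\xi,\eta\rangle1,\qquad \sigma(a)S(\xi)=S(\rho(a)\xi).
$$
Equivalently, $\xi\otimes a\mapsto S(\xi)\sigma(a)$ is a Toeplitz representation of the correspondence $H_\rho\otimes A$. Let $A^\sharp$ be the Toeplitz algebra of $H\otimes A$, the universal unital $C^*$-algebra generated by $A$ and a copy of $\lambda$.
\end{Def}

We will use the following two theorems.

\begin{thm}[Kumjian \cite{Ku}, Pimsner \cite{Pi}]\label{TKu}
The algebra $A^\sharp$ is purely infinite and simple, and the inclusion $A\to A^\sharp$ is a $KK$-equivalence.
\end{thm}

\begin{thm}[Kirchberg; {\cite[Theorem A]{Ga}} and the UCT]\label{TKi}
If $D\in\cN$ and $E$ is unital and properly infinite, then every graded homomorphism $K_*(D)\to K_*(E)$ is induced by a monomorphism $D\to E$.
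\end{thm}

\section{Strong unitary equivalence}

The first lemma is the folding technique of Manuilov--Thomsen \cite{MT} and Phillips--Weaver \cite{PW}; see also \cite{FS}. We include a proof of the form we need.

\begin{Lem}\label{Lfold}
Let $E$ be a separable unital $C^*$-subalgebra of $C_b([0,\infty),Q)$. There is a unital homomorphism $\Theta:E\to Q$ which sends each constant function to its value, and each function vanishing at infinity to zero.
\end{Lem}

\begin{proof}
By the Bartle--Graves theorem, $E$ is the image of a separable unital $C^*$-algebra $\tilde E\subset C_b([0,\infty),M(B))$. We may assume that every constant in $E$ has a constant lift in $\tilde E$. Let $(y_i)$ be a dense sequence in $\tilde E$ which contains a dense set of the constants. Choose $t_n\uparrow\infty$ so that $\|y(t_{n+1})-y(t_n)\|\to0$ for all $y\in\tilde E$.

Take a quasicentral approximate unit $(e_n)$ of $B$ with $e_{n+1}e_n=e_n$. Put $e_0=0$ and $f_n=(e_n-e_{n-1})^{1/2}$. We can choose $(e_n)$ so that, for $n\ge3$ and $i,l\le n+1$,
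\begin{equation}\label{eqc}
\|[f_n,y_i(t_l)]\|\le2^{-n},\qquad
\|(1-e_{n-2})y_i(t_n)\|\le\|\pi(y_i(t_n))\|+2^{-n}.
\end{equation}
For a bounded sequence $(c_n)$ in $M(B)$, the sum $\sum f_nc_nf_n$ converges strictly, and its image in $Q$ has norm at most $\limsup\|c_n\|$. Define a unital completely positive map by $\Psi(y)=\sum f_ny(t_n)f_n$. Since $f_ne_{n-2}=0$, the second estimate gives
$$
\|\pi\Psi(y)\|\le\limsup_n\|\pi(y(t_n))\|.
$$
So $\pi\Psi$ descends to a map $\Theta$ on $E$ which kills the functions vanishing at infinity. By the first estimate, $\Theta$ fixes constants.

Let $y=y_i$. Since $f_lf_n=0$ for $|l-n|\ge2$, the first estimate also gives
$$
\Psi(y)f_n=f_n(y(t_n)+d_n)+b_n,\qquad d_n=\sum_{|l-n|\le1}f_l^2\,(y(t_l)-y(t_n)),
$$
with $b_n\in B$ and $\sum\|b_n\|<\infty$. For $z\in\tilde E$, multiply on the right by $z(t_n)f_n$ and sum. As $d_n\to0$, we get $\Psi(y)\Psi(z)-\Psi(yz)\in B$. Thus $\Theta$ is multiplicative.
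\end{proof}

To control the $K_1$-class under folding we use a standard Eilenberg swindle.

\begin{Lem}\label{Lpath}
Let $Q$ be properly infinite and $\tau:A\to Q$ a unital homomorphism. If $(v_t)_{t\ge0}$ is a continuous path in $U(Q)$ with $\|[v_t,\tau(a)]\|\to0$ for all $a\in A$, then $[v_0]\in I(\tau)$.
\end{Lem}

\begin{proof}
After reparametrization, $v$ is uniformly continuous. Put $w_t=v_tv_0^*$ for $t\ge0$ and $w_t=1$ for $t\le0$. Let $r,s\in Q$ be isometries with orthogonal ranges. The isometries $r_k=s^kr$, $k\ge0$, have orthogonal ranges. So the locally finite sum
$$
y_t=1+\sum_{k\ge0}r_k(w_{t-k}-1)r_k^*
$$
is a uniformly continuous path of unitaries. It satisfies
$$
y_t-1=r(w_t-1)r^*+s(y_{t-1}-1)s^*.
$$
Translation is a norm continuous homotopy from $(y_t)$ to $(y_{t-1})$. Hence $[y]=[w]+[y]$, and so $[v]=[v_0]$, in $K_1(C_b([0,\infty),Q))$. This equality holds already in some separable subalgebra $E$ containing $v$, $v_0$ and $\tau(A)$. With $\Theta$ as in Lemma \ref{Lfold}, the unitary $\Theta(v)$ commutes with $\tau(A)$ and has class $[v_0]$.
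\end{proof}

\begin{Lem}\label{Lcopy}
Let $D$ be unital and properly infinite, and let $\sigma:A\to D$ be a unital homomorphism. Suppose that each pure state $\omega$ of $A$ admits an isometry $s\in D$ with $s^*\sigma(a)s=\omega(a)1$ for all $a$. Then there is a copy of $\lambda$ in $\sigma$.
\end{Lem}

\begin{proof}
Let $(\rho_\omega,\xi_\omega)$ be the GNS representation of $\omega$. The formula $S(\rho_\omega(a)\xi_\omega)=\sigma(a)s$ defines a copy of $\rho_\omega$. If $r_k\in D$ are isometries with orthogonal ranges, the maps $\xi\mapsto S(\xi)r_k$ are mutually orthogonal copies of $\rho_\omega$.

Copies $S,S'$ of inequivalent irreducible representations are always orthogonal. Indeed, for each bounded functional $\varphi$ on $D$, the bounded sesquilinear form $\varphi(S(\xi)^*S'(\eta))$ is given by an intertwiner, and so vanishes. Summing the copies of all the summands of $\lambda$ proves the lemma.
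\end{proof}

The next lemma rests on an exact version of the excision of pure states \cite{AAP}.

\begin{Lem}\label{LPhi}
Let $\tau:A\to Q$ be large. There is a homomorphism $\Phi:\K(H)\otimes Q\to Q$ which induces the canonical isomorphism on $K$-theory and satisfies
$$
[\tau(a),\Phi(y)]=\Phi([\lambda(a)\otimes1,y])\qquad(a\in A,\ y\in\K(H)\otimes Q).
$$
\end{Lem}

\begin{proof}
Let $\omega$ be a pure state and $L=\{a:\omega(a^*a)=0\}$. Let $h$ be a strictly positive element of $L\cap L^*$. Then $L=\overline{Ah}$, and $\ker\omega=L+L^*$ by \cite[3.13.6]{Pe}. So any isometry $s\in Q$ with $\tau(h)s=0$ satisfies $s^*\tau(\cdot)s=\omega(\cdot)1$. We construct such an isometry. Note that $0\in{\rm sp}(h)$.

If $0$ is isolated in ${\rm sp}(h)$, apply largeness to its spectral projection. Otherwise choose continuous functions $g_n\ge0$ with disjoint supports, such that ${\rm supp}\,g_n\subset(0,1/n)$ and $g_n(h)\ne0$. Choose isometries $s_n\in\tau(g_n(h))^{1/2}Q$. They have orthogonal ranges, and $\|\tau(h)s_n\|\le1/n$. The rotations $\cos\theta\,s_n+\sin\theta\,s_{n+1}$ join them to a continuous path of isometries $s(t)$ with $\tau(h)s(t)\to0$. Lemma \ref{Lfold} now gives $s$.

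By Lemma \ref{Lcopy} there is a copy $S$ of $\lambda$ in $\tau$. For a rank one operator $|\xi\rangle\langle\eta|$ put
$$
\Phi(|\xi\rangle\langle\eta|\otimes d)=S(\xi)\,d\,S(\eta)^*.
$$
This defines a homomorphism with $\tau(a)\Phi(y)=\Phi((\lambda(a)\otimes1)y)$. Together with its adjoint, this identity gives the commutator formula. On a rank one corner $\Phi$ is conjugation by an isometry, which gives the statement on $K$-theory.
\end{proof}

The following construction is familiar from localization algebras \cite{DWW}.

\begin{Lem}\label{Lloc}
Let $D$ be $\sigma$-unital and $g\in\Hs(A,D)$. There is a continuous path of unitaries $u_t\in1+\K(H)\otimes D$ of class $g$ with $\|[\lambda(a)\otimes1,u_t]\|\to0$ for all $a\in A$.
\end{Lem}

\begin{proof}
Since $\lambda$ has infinite multiplicity, Kasparov's stabilization theorem lets us take a scalar cycle on $H\otimes D$. So there is a self-adjoint $P\in M(\K(H)\otimes D)$ such that $\pi(P)$ is a projection commuting with $\pi(\lambda(A)\otimes1)$, and $g=[\exp(2\pi iP)]$. Let $(e_t)$ be a continuous approximate unit of $\K(H)\otimes D$, quasicentral for $\lambda(A)\otimes1$. The elements $P_t=(1-e_t)P(1-e_t)$ lift $\pi(P)$ and asymptotically commute with $\lambda(A)\otimes1$. Take $u_t=\exp(2\pi iP_t)$.
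\end{proof}

The last lemma is needed only when $Q$ is not $K_1$-injective.

\begin{Lem}\label{Lsplit}
Let $\tau:A\to Q$ be large. The map $U(Q)/U_0(Q)\to K_1(Q)$ has a homomorphic section $\varsigma$ such that every unitary $v$ commuting with $\tau(A)$ lies in the component $\varsigma([v])$.
\end{Lem}

\begin{proof}
Choose orthogonal nonzero $a_0,a_1\in A_+$ and isometries $s_i\in\tau(a_i)^{1/2}Q$. Put $p=s_0s_0^*$.

We first recall why a unitary $y$ with $ys_0=s_0$ and $[y]=0$ lies in $U_0(Q)$. For some $n$, the unitary $y\oplus1_n$ is null-homotopic. Since $p\oplus1_n\precsim p$, there is a row $x$ with $x^*x=1_{n+1}$ which is the identity on $1-p$ and carries $p\oplus1_n$ into $p$. Then $y=x(y\oplus1_n)x^*+1-xx^*\in U_0(Q)$.

For $u\in U(Q)$ put $\hat u=s_1us_1^*+1-s_1s_1^*$. The map $u\mapsto\hat u$ is multiplicative, $[\hat u]=[u]$ and $\hat us_0=s_0$. Hence $\varsigma([u])=\hat u\,U_0(Q)$ is a well defined section.

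If $v$ commutes with $\tau(A)$, then $s_1^*vs_0=0$. Rotations join $vs_0$ to $s_1$, and $s_1$ to $s_0$, through isometries. So $wvs_0=s_0$ for some $w\in U_0(Q)$. The unitary $wv\hat v^*$ fixes $s_0$ and has class zero, so it lies in $U_0(Q)$.
\end{proof}

Write ${\cal T}_s(\tau)$ for the set of strong unitary equivalence classes in the unitary equivalence class of $\tau$. For separable $D\neq0$ let $\lambda_D=\pi\circ(\lambda\otimes1)$, a split extension of $A$ by $\K(H)\otimes D$. It is large, since it factors through a unital embedding into the Calkin algebra.

\begin{thm}\label{Tmain}
Let $A\neq\C$ be a unital separable $C^*$-algebra, let $B$ be non-unital and $\sigma$-unital, and let $\tau:A\to Q=M(B)/B$ be large.

{\rm (1)} $\Hs(A,Q)\subset I(\tau)\subset\Hk(A,Q)$. If $B$ is separable and stable, the lower bound is attained by a split extension.

{\rm (2)} If $A$ has {\rm(N)}, then $I(\tau)=\Hk(A,Q)$. If $A$ has {\rm(U)}, then $I(\tau)=H_1(K_0(A),K_1(Q))$.

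{\rm (3)} Let $\cal V$ be the image of $U(M(B))$ in $U(Q)/U_0(Q)$. The map $u\mapsto\Ad u\circ\tau$ induces a bijection
$$
{\cal V}\,\backslash\,\big(U(Q)/U_0(Q)\big)\,/\,\varsigma(I(\tau))\longrightarrow{\cal T}_s(\tau).
$$
If $Q$ is $K_1$-injective, the left side is $K_1(Q)/(\Lambda+I(\tau))$. If $B$ is stable, it is $K_0(B)/I(\tau)$.
\end{thm}

\begin{proof}
(1) Let $g\in\Hs(A,Q)$. Take $u_t$ from Lemma \ref{Lloc} and $\Phi$ from Lemma \ref{LPhi}. The unitaries $v_t=1+\Phi(u_t-1)$ have class $g$ and asymptotically commute with $\tau(A)$. So $g\in I(\tau)$ by Lemma \ref{Lpath}.

Let $v$ be a unitary commuting with $\tau(A)$. As in \cite[Proposition 3.4]{Lin}, $f\otimes a\mapsto f(v)\tau(a)$ is a homomorphism $C_0(\T\setminus\{1\})\otimes A\to Q$. Its class in $KK^1(A,Q)$ sends $[1_A]$ to $\pm[v]$. This gives the second inclusion.

Now let $B=\K(H)\otimes D$ with $D$ separable. A lift of a unitary $v$ commuting with $\lambda_D(A)$ defines an even scalar cycle whose value at $[1_A]$ is the index of $v$. Thus
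\begin{equation}\label{elam}
I(\lambda_D)\subset\{x_*[1_A]:x\in KK(A,D)\text{ is scalar}\}\subset K_0(D).
\end{equation}
The reduced Toeplitz extension, tensored with $D$, has a Busby map $SD\to Q$. Its class in $KK^1(D,Q)$ induces, up to sign, the inverse of the index map. By Lemma \ref{Lsc}(1) we get $I(\lambda_D)\subset\Hs(A,Q)$.

(2) Combine (1) with Lemma \ref{LUN}.

(3) The extensions $\Ad u\circ\tau$ and $\Ad u'\circ\tau$ are strongly unitarily equivalent exactly when $u'=wuv$, with $w\in\pi(U(M(B)))$ and $v$ a unitary commuting with $\tau(A)$. The normal subgroup $U_0(Q)$ is contained in $\pi(U(M(B)))$. By Lemma \ref{Lsplit}, the components of the unitaries $v$ form the group $\varsigma(I(\tau))$.
\end{proof}

Under the hypotheses of \cite[Theorem 3.7]{Lin}, the unitary equivalence class of $\tau$ consists of the full unital extensions with the same $KK$-class. So Theorem \ref{Tmain} contains that theorem. The conditions in (2) are also necessary, even if one only considers stable ideals with simple corona.

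\begin{thm}\label{Tchar}
Let $A\neq\C$ be a unital separable $C^*$-algebra.

{\rm (1)} Formula \eqref{eLin} holds for all $B$ and all large $\tau$ if and only if $A$ has {\rm(U)}. If {\rm(U)} fails, then \eqref{eLin} fails for a split extension by $\K\otimes C$, with $C\in\cN$ unital, purely infinite and simple.

{\rm (2)} The group $I(\tau)$ is independent of the large extension $\tau$, for every $B$, if and only if $A$ has {\rm(N)}. If {\rm(N)} fails, then two split unital essential extensions by $\K\otimes A^\sharp$ have different groups $I(\tau)$.
\end{thm}

\begin{proof}
Sufficiency is Theorem \ref{Tmain}(2).

(1) Choose a unital purely infinite simple $C\in\cN$ and an isomorphism $h:K_0(A)\to K_0(C)$. If \eqref{eLin} holds for $\lambda_C$, then \eqref{elam} gives $x\in KK(A,C)$ with $x_*[1_A]=h([1_A])$. The UCT for $C$ gives $y\in KK(C,A)$ inducing $h^{-1}$. So $A$ has (U).

(2) Put $C=A^\sharp$, and let $\tau(a)=\pi(1\otimes a)$, an extension by $\K(H)\otimes C$. It is essential, hence large. It commutes with the unilateral shift on $H$, so $[1_C]\in I(\tau)$. If $I(\tau)=I(\lambda_C)$, then \eqref{elam} gives a scalar $x\in KK(A,C)$ with $x_*[1_A]=[1_C]$. Its product with the $KK$-inverse of $A\to C$ witnesses (N).
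\end{proof}

\begin{Cor}\label{Cgroup}
Suppose that some $x\in KK(A,\C)$ satisfies $x_*[1_A]=1$, and that $Q$ is $K_1$-injective. Then unitarily equivalent large extensions of $A$ by $B$ are strongly unitarily equivalent. This applies to $A=C^*_r(G)$ whenever $G$ is a countable group that embeds coarsely in Hilbert space, in particular whenever $G$ is exact.
\end{Cor}

\begin{proof}
The class $x$ shows that $A$ has (U) and that $H_1(K_0(A),K_1(Q))=K_1(Q)$. So Theorem \ref{Tmain} applies.

A group $G$ as in the statement has a $\gamma$-element \cite{Tu}. Thus there are a proper $G$-algebra $P$ and classes $\eta\in KK^G(\C,P)$ and $d\in KK^G(P,\C)$ whose product has index one. The full and reduced crossed products of $P$ agree. Let $x$ be the product of the reduced descent of $\eta$, the full descent of $d$, and the trivial representation of $C^*(G)$. Then $x_*[1]=1$.
\end{proof}

This includes Skandalis' examples of reduced group $C^*$-algebras without the UCT \cite{Sk}.

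\begin{Remark}
The double cosets in Theorem \ref{Tmain}(3) are needed in general. The unital free product $D=\cO_\infty*\cO_\infty$ has $K_1(D)=0$ and a disconnected unitary group \cite[Corollary 3.4]{RRT}. Let $B=C_0(\mathbb R,D)$, and let $\tau$ embed $\cO_\infty$ as constant functions. Then $I(\tau)=K_1(Q)$. A unitary of $Q$ determines two components of $U(D)$, one at each end of $\mathbb R$, and every pair occurs. For elements of $\cal V$ the two components agree. For elements in the range of $\varsigma$, defined with constant $s_0$ and $s_1$, both are trivial. So ${\cal T}_s(\tau)$ has more than one element.
\end{Remark}

\section{Dependence on the extension}

We now construct an algebra for which $I(\tau)$ takes every possible value. The use of property (T) to obstruct liftings goes back to Wassermann \cite{Wa}. Farah \cite{Fa} recently used it to find a purely infinite simple algebra which fails the UCT in $K$-homology. The spectral gap estimate in Lemma \ref{Lrigid} is of the kind in \cite[Lemma 1.3]{Fa}, and the use of \cite{BDF} to tie infinitely many indices together also appears there. The additional point here is to prescribe the indices in a relative commutant. For this we use dimension drop algebras and $K$-theory with coefficients.

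\begin{Def}\label{DA0}
Let $\Gamma=SL_3(\Z)$. It is infinite and residually finite, so it has pairwise inequivalent nontrivial irreducible representations $\rho_j$, $j\ge1$, on finite dimensional spaces $V_j$. By property (T), each $\rho_j$ is supported on a direct summand $E_j\cong B(V_j)$ of $C^*(\Gamma)$ \cite[Theorem 17.2.4]{BO}. Let $z_j$ be the unit of $E_j$, and let $e_j\in E_j$ be the projection onto a unit vector $\xi_j$.

Let $Y$ be the universal non-unital $C^*$-algebra generated by contractions $y_0,y_1,\dots$. Scaling the generators shows that $Y$ is contractible. Let $\chi:Y\to\C$ send $y_0$ to $1$ and the other generators to $0$. For $m\ge1$ put
$$
Y_m=\{f\in C_0((0,1],M_m):f(1)\in\C1\}.
$$
Define a surjection $\theta_m:Y\to Y_m$ by sending $y_0$ to $t\mapsto t1$, and $y_1,y_2,\dots$ to a dense sequence in the unit ball of $C_0((0,1),M_m)$. Then $\theta_m(y)(1)=\chi(y)1$. Also put $Y_0=\C$ and $\theta_0=\chi$. Set
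$$
F=(C^*(\Gamma)\otimes_{\max}Y)^\sim,\qquad A_0=F\Big/\bigoplus_jE_j\otimes\ker\chi.
$$
The image $J$ of $\bigoplus_jE_j\otimes Y$ is an ideal of $A_0$, which we identify with $\bigoplus_jE_j$. Let $p_j\in J$ be the image of $e_j\otimes y_0$. It is a minimal projection.
\end{Def}

\begin{Lem}\label{Lrigid}
Let $m\ge0$, and let $\varrho:F\to B(\cH)$ be a unital representation which vanishes on $E_j\otimes\ker\theta_m$ for all $j$. Suppose that $\pi\circ\varrho$ descends to a homomorphism $\sigma$ from $A_0$ to the Calkin algebra $Q(\cH)$. If a unitary $u\in Q(\cH)$ commutes with $\sigma(A_0)$, then
$$
\ind\big(1+\sigma(p_j)(u-1)\big)\in m\Z\quad\text{for all sufficiently large }j.
$$
\end{Lem}

\begin{proof}
Write $\varrho(c\otimes y)=U(c)R(y)$, where $U$ is a unital representation of $C^*(\Gamma)$ and $R$ is a representation of $Y$ commuting with it. On the degenerate subspace we let $\Gamma$ act trivially. Put $Z_j=U(z_j)$. We suppress identity tensor factors.

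Let $C=\cO_{m+1}$ if $m\ge1$ and $C=\C$ if $m=0$. Then $K_0(C)=\Z/m\Z$, with generator $[1_C]$. Put $C'=C(\T)\otimes C$, and let $\imath$ be the canonical unitary of $C(\T)$. For $m\ge1$, the boundary map of
$$
0\to C_0((0,1),M_m)\otimes C'\to Y_m\otimes C'\to C'\to0
$$
is multiplication by $\pm m$, which kills $[\imath\otimes1]\in K_1(C')$. So this class lifts to the class of a unitary $w\in1+Y_m\otimes M_k(C')$, for some $k$. For $m=0$ this is trivially true. Lift $w$ to an element $\tilde w\in1+Y\otimes M_k(C')$.

Define $\phi:Y\otimes C(\T)\to Q(\cH)$ by $\phi(y\otimes f)=\pi(R(y))f(u)$. Its range commutes with $\pi(U(c))$, because $u$ commutes with both $\pi(R(y))$ and $\pi(U(c)R(y))$. Let $W\in B(\cH)\otimes M_k(C)$ be a lift of $\overline W=1+(\phi\otimes\id)(\tilde w-1)$. Since $C$ is amenable, $[W,U(g)]\in\K\otimes M_k(C)$ for $g\in\Gamma$.

Let $\cal L$ be the closed left ideal of those $T\in B(\cH)\otimes M_k(C)$ with $\|TZ_j\|\to0$. It contains $\K\otimes M_k(C)$, since the $Z_j$ are mutually orthogonal. It contains $R(\ker\theta_m)$ by hypothesis. Both $\tilde w^*\tilde w-1$ and $\tilde w\tilde w^*-1$ belong to $\ker\theta_m\otimes M_k(C')$. Therefore
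\begin{equation}\label{eL}
W^*W-1,\quad WW^*-1,\quad [W,U(g)],\quad [W^*,U(g)]\ \in\ {\cal L}.
\end{equation}

Let $P_j$ be the projection of $\cH\otimes\overline V_j$ onto the vectors fixed by $U\otimes\overline\rho_j$. By Schur's lemma it is the image under $U\otimes\id$ of a minimal projection of $E_j\otimes B(\overline V_j)$. In particular $P_j\le Z_j$. Fix a finite symmetric generating set $\Sigma$ of $\Gamma$, and put
$$
\Delta_j=\sum_{g\in\Sigma}\big(1-U(g)\otimes\overline\rho_j(g)\big).
$$
Then $\Delta_jP_j=0$. By property (T), $\Delta_j\ge\kappa(1-P_j)$ for some $\kappa>0$ independent of $j$. Hence
$$
\kappa\|(1-P_j)WP_j\|\le\|\Delta_jWP_j\|=\|[\Delta_j,W]P_j\|
\le\sum_{g\in\Sigma}\|[U(g),W]Z_j\|\longrightarrow0.
$$
The same holds for $W^*$. With \eqref{eL}, this shows that $1+P_j(W-1)P_j$ is invertible for large $j$. Its image $1+\pi(P_j)(\overline W-1)$ therefore has index zero in $K_0(C)$.

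Minimal projections of $E_j\otimes B(\overline V_j)$ are unitarily equivalent, and $\overline W$ commutes with the image of this algebra. So $1+\pi(U(e_j))(\overline W-1)$ also has index zero. Now
$$
\pi(U(e_j))\,\phi(y\otimes f)=\chi(y)\,\sigma(p_j)f(u),
$$
and $1+(\chi\otimes\id)(\tilde w-1)$ has class $[\imath\otimes1]$. Hence that index equals $\ind(1+\sigma(p_j)(u-1))\,[1_C]$. The lemma follows.
\end{proof}

\begin{thm}\label{Tex}
There is a unital separable purely infinite simple $C^*$-algebra $A$ with
$$
(K_0(A),[1_A],K_1(A))\cong(\Z,1,0)
$$
which has, for every $m\ge0$, a unital essential extension $\tau_m$ by $\K$ with $I(\tau_m)=m\Z$. Thus ${\cal T}_s(\tau_m)$ is in bijection with $\Z/m\Z$.
\end{thm}

\begin{proof}
\emph{The algebra.} The quotient $A_0/J$ is the unitization of the contractible algebra $(C^*(\Gamma)/\bigoplus E_j)\otimes_{\max}Y$. So $K_1(A_0)=0$, and $K_0(A_0)$ is free on $[1]$ and the $[p_j]$.

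Let $\rho=\bigoplus_j\rho_j\otimes\chi$, a unital representation of $A_0$ on $\bigoplus_jV_j$. Let $A_1$ be the Cuntz--Pimsner algebra, in the sense of Katsura \cite{Kat}, of the correspondence $X=(\bigoplus_jV_j)\otimes A_0$ with left action $\rho\otimes1$. The elements acting compactly on $X$ form the ideal $J\oplus\ker\rho$. Katsura's ideal is the intersection of this ideal with the annihilator of $\ker\rho$, so it equals $J$. By \cite[Theorem 8.6]{Kat} there is an exact sequence
$$
0\to K_1(A_1)\to K_0(J)\to K_0(A_0)\to K_0(A_1)\to0,
$$
whose middle map sends $[p_j]$ to $[p_j]-[p_jX]=[p_j]-[1]$. So $A_1$ has the required $K$-theory. Each $p_j$ is equivalent to $1$ in $A_1$; in particular $A_1$ is properly infinite. Put $A=A_1^\sharp$. By Theorem \ref{TKu}, it is purely infinite and simple, with the same $K$-theory.

\emph{The extensions.} Let $\tau_0$ be the image in the Calkin algebra of a unital representation of $A$ on a separable Hilbert space. For $m\ge1$ we define $\tau_m$ successively on $A_0$, $A_1$ and $A$.

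Extend functions in $Y_m$ to $\mathbb R$, constantly on $(-\infty,0]$ and on $[1,\infty)$. Put
$$
\cH_m=\ell^2(\mathbb N)\oplus\bigoplus_{j\ge1}\ell^2(\Z)\otimes V_j\otimes\C^m.
$$
Define a unital representation $\varrho_m$ of $F$ on $\cH_m$ by
$$
\varrho_m(c\otimes y)=0\oplus\bigoplus_{j\ge1}\bigoplus_{k\in\Z}\rho_j(c)\otimes\theta_m(y)(k/j).
$$
It vanishes on $E_j\otimes\ker\theta_m$ and maps $E_j\otimes\ker\chi$ to finite rank operators. So it induces $\sigma:A_0\to Q(\cH_m)$.

Let $T$ be the $m$-th power of the unilateral shift on $\ell^2(\mathbb N)$, and the bilateral shift on each other summand. Then $v=\pi(T)$ is a unitary of index $-m$. On the $j$-th summand, $[T,\varrho_m(c\otimes y)]$ has finite rank. Its norm there tends to zero as $j\to\infty$, by uniform continuity of $\theta_m(y)$. So $v$ commutes with $\sigma(A_0)$.

The projection $\sigma(p_j)$ lifts to the projection onto $\ell^2(\{k\ge j\})\otimes\xi_j\otimes\C^m$. The restriction of $T$ to this subspace is a unilateral shift of multiplicity $m$. By \cite{BDF}, this restriction is unitarily equivalent to $T$ modulo compact operators. So there is an isometry $w_j\in Q(\cH_m)$ commuting with $v$ such that $w_jw_j^*=\sigma(p_j)$. For $b\in E_j\subset J$ put $S(b\xi_j)=\sigma(b)w_j$. This defines a copy of $\rho$ in $\sigma$. It satisfies $S(b\xi_j)S(b'\xi_j)^*=\sigma(bp_jb'^*)$, which is the covariance relation on $J$. Thus $\sigma$ extends to $A_1$, and its range still commutes with $v$.

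We now have a homomorphism $A_1\otimes C(\T)\to Q(\cH_m)$. Add to it $\pi\circ\varrho'$, where $\varrho'$ is a faithful unital representation of $A_1\otimes C(\T)$ of infinite multiplicity on a separable space. This gives a unital monomorphism $\psi:A_1\otimes C(\T)\to Q(\cH)$, and $v'=\psi(1\otimes\imath)$ has index $-m$.

Let $\omega$ be a pure state of $A_1$. The map $a\otimes f\mapsto\omega(a)f(v')$ has a unital completely positive lift, as $C(\T)$ is amenable. By Voiculescu's theorem, $\psi$ absorbs the Stinespring dilation of this lift. So there is an isometry $s\in Q(\cH)$ with
$$
s^*\psi(a\otimes f)s=\omega(a)f(v').
$$
Since $s^*v's=v'$ is unitary, $s$ commutes with $v'$. Apply Lemma \ref{Lcopy} in the properly infinite algebra $Q(\cH)\cap\{v'\}'$. It shows that $\psi|_{A_1}$ extends to a unital homomorphism $\tau_m:A\to Q(\cH)\cap\{v'\}'$. This is injective because $A$ is simple.

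\emph{The groups $I(\tau_m)$.} By construction $m\Z\subset I(\tau_m)$. For each $m\ge0$, the restriction $\tau_m|_{A_0}$ is induced by a representation of $F$ which vanishes on every $E_j\otimes\ker\theta_m$. For $m\ge1$ this is the sum of $\varrho_m$ and the representation coming from $\varrho'$. Let $u$ be a unitary commuting with $\tau_m(A)$. Since $p_j$ is equivalent to $1$ in $A$, we have $\ind(u)=\ind(1+\tau_m(p_j)(u-1))$ for every $j$. By Lemma \ref{Lrigid}, $\ind(u)\in m\Z$.
\end{proof}

All the $\tau_m$ have the same six-term exact sequence, including the classes of the units. Formula \eqref{eLin} would predict a single strong class for each of them.

Next we show that property (P) cannot be removed from Lin's theorem. The characteristic class argument is of the type used by R{\o}rdam in \cite{Ro}.

\begin{Prop}\label{Pfull}
Let $X=\prod_{k\ge1}\mathbb{RP}^2$ and $B=C(X)\otimes\K$. There is a full split unital extension $\tau$ of $M_2$ by $B$ for which \eqref{eLin} fails.
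\end{Prop}

\begin{proof}
Let $L_k$ be the complexified tautological line bundle of the $k$-th factor. The bundle $L_k\oplus L_k$ is trivial, since it comes from a bundle over a surface with zero first Chern class. Let $\cE$ be the Hilbert $C(X)$-module direct sum of the section modules of the $L_k$. Then $B\cong\K(\cE\oplus\cE)=M_2(\K(\cE))$. Let $\tau$ be given by the scalar matrices. A unitary commuting with $\tau(M_2)$ has the form $w\oplus w$, with $w$ in the corona of $\K(\cE)$. The right side of \eqref{eLin} is $2K_0(B)$. So it suffices to show that the index of $w$ always has rank zero.

Suppose not. Replacing $w$ by $w^*$ if necessary, assume that the rank is negative. Let $q_n$ be the projection onto the first $n$ summands of $\cE$, and let $T$ lift $w$. For large $n$, the operator $T(1-q_n)$ has a polar decomposition. Its partial isometry $W$ lifts $w$ and satisfies $W^*W=1-q_n$. The compact projection $r=1-WW^*$ defines a vector bundle, of rank greater than $n$.

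Up to isomorphism, this bundle is pulled back from $(\mathbb{RP}^2)^l$ for some $l\ge n$. So is the bundle defined by $r+W(q_l-q_n)W^*$, whose complex rank exceeds $l$. As $(\mathbb{RP}^2)^l$ has dimension $2l$, the latter bundle has a nowhere vanishing section. Thus $\cE$ contains a vector $\xi$ with $\langle\xi,\xi\rangle$ invertible. For large $k$, the vector $q_k\xi$ is then a nowhere vanishing section of $L_1\oplus\dots\oplus L_k$. But the top Stiefel--Whitney class of this bundle is $\alpha_1^2\cdots\alpha_k^2\ne0$, where $\alpha_i$ generates $H^1$ of the $i$-th factor modulo $2$. This is a contradiction.
\end{proof}

\section{Approximate unitary equivalences}

\begin{Def}
Two unital extensions $\sigma$ and $\tau$ are \emph{approximately unitarily equivalent} if $\Ad u_k\circ\tau\to\sigma$ pointwise for some $u_k\in U(Q)$. They are \emph{strongly} so if the $u_k$ can be taken in $\pi(U(M(B)))$. A unitary $v\in Q$ is \emph{$(\cF,\ep)$-central} for $\tau$ if $\|[v,\tau(a)]\|<\ep$ for all $a$ in the finite set $\cF\subset A$.

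Write $K_0(A)$ as an increasing union of finitely generated subgroups $G_n$ containing $[1_A]$. Define a decreasing sequence of subgroups of $K_1(Q)$ by
$$
H^{(n)}=\{h([1_A]):h\in{\rm Hom}(G_n,K_1(Q))\}.
$$
\end{Def}

Part (1) of the next lemma follows the argument of \cite[Proposition 4.2]{Lin}. Part (2) is the existence statement needed for an exact count.

\begin{Lem}\label{Lapp}
Let $A$ have {\rm(U)} and let $\tau:A\to Q$ be large.

{\rm (1)} For each $n$ there is $(\cF,\ep)$ such that every $(\cF,\ep)$-central unitary has its class in $H^{(n)}$.

{\rm (2)} For each $(\cF,\ep)$ there is $n$ such that every element of $H^{(n)}$ is the class of an $(\cF,\ep)$-central unitary.
\end{Lem}

\begin{proof}
(1) Otherwise there are unitaries $v_k$ which asymptotically commute with $\tau(A)$ and satisfy $[v_k]\notin H^{(n)}$. For a projection $p$ in a matrix algebra over $A$, the elements $1+\tau(p)(v_k-1)\tau(p)$ are eventually invertible. Their classes define a homomorphism $K_0(A)\to\prod_kK_1(Q)/\bigoplus_kK_1(Q)$ which sends $[1_A]$ to $([v_k])_k$. Since $G_n$ is finitely presented, the restriction to $G_n$ lifts to $\prod_kK_1(Q)$. So $[v_k]\in H^{(n)}$ for large $k$, a contradiction.

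(2) Choose unital purely infinite simple $D_n\in\cN$ with $K_0(D_n)=0$ and $K_1(D_n)=G_n$. By Theorem \ref{TKi}, there are embeddings $D_n\to D_{n+1}$ inducing the inclusions $G_n\subset G_{n+1}$. The limit $D$ has $K_1(D)=K_0(A)$. By Lemmas \ref{LUN} and \ref{Lloc}, there is a unitary $u\in1+\K(H)\otimes D$ of class $[1_A]$ with $\|[\lambda(a)\otimes1,u]\|<\ep$ for $a\in\cF$. After a small perturbation, $u\in1+\K(H)\otimes D_n$ for some $n$. Its class in $K_1(D_n)$ is $[1_A]$, because $K_1(D_n)\to K_1(D)$ is injective.

Given $h:G_n\to K_1(Q)$, Theorem \ref{TKi} provides $\phi:D_n\to Q$ inducing $h$. With $\Phi$ as in Lemma \ref{LPhi}, the unitary $1+\Phi((\id\otimes\phi)(u-1))$ is $(\cF,\ep)$-central and has class $h([1_A])$.
\end{proof}

\begin{thm}\label{Tapp}
Let $A$ have {\rm(U)}, let $Q$ be $K_1$-injective, and let $\tau:A\to Q$ be large. The strong approximate unitary equivalence classes in the approximate unitary equivalence class of $\tau$ are in bijection with
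$$
\varprojlim_n\ K_1(Q)/(\Lambda+H^{(n)}).
$$
The bijection sends $\lim_k\Ad u_k\circ\tau$ to the element whose $n$-th coordinate is the eventual value of $[u_k]$.
\end{thm}

\begin{proof}
Suppose that $\Ad u_k\circ\tau$ and $\Ad u_k'\circ\tau$ both converge to $\sigma$. Then $u_k^*u_l'$ asymptotically commutes with $\tau(A)$ as $k,l\to\infty$. By Lemma \ref{Lapp}(1), the eventual values exist and depend only on $\sigma$. Call the resulting element $c(\sigma)$. If $\Ad w_k\circ\sigma\to\sigma'$ with $w_k\in\pi(U(M(B)))$, then $\Ad(w_ku_k)\circ\tau\to\sigma'$. So $c(\sigma')=c(\sigma)$.

Conversely, let $\sigma=\lim\Ad u_k\circ\tau$ and $\sigma'=\lim\Ad u_k'\circ\tau$ satisfy $c(\sigma)=c(\sigma')$. Given $(\cF,\ep)$, take $n$ from Lemma \ref{Lapp}(2). For large $k$ there is an $(\cF,\ep)$-central unitary $v$ such that $w=u_k'v^*u_k^*$ has its class in $\Lambda$. By $K_1$-injectivity, $w$ lifts to a unitary. If $k$ is large enough, $\|w\sigma(a)w^*-\sigma'(a)\|<3\ep$ for $a\in\cF$. So $\sigma$ and $\sigma'$ are strongly approximately unitarily equivalent.

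Finally, let $g_n\in K_1(Q)$ represent an element of the inverse limit. Take increasing finite sets $\cF_k$ with dense union in $A$. Choose $n_1<n_2<\cdots$ so that $n_k$ satisfies Lemma \ref{Lapp}(2) for $(\cF_k,2^{-k})$. There are $(\cF_k,2^{-k})$-central unitaries $v_k$ with $[v_k]\in g_{n_{k+1}}-g_{n_k}+\Lambda$. Choose a unitary $u_1$ of class $g_{n_1}$, and put $u_{k+1}=u_kv_k$. Then $\Ad u_k\circ\tau$ converges pointwise to some $\sigma$. Since $[u_k]\in g_{n_k}+\Lambda$, the element $c(\sigma)$ is the given one.
\end{proof}

\begin{Remark}
For stable $B$, the natural map from $K_0(B)/H_1(K_0(A),K_0(B))$ to this inverse limit need not be surjective or injective. Let $A=M_{2^\infty}$, so that one may take $H^{(n)}=2^nK_0(B)$. For $B=\K$ the map is the inclusion of $\Z$ in the $2$-adic integers. Next let $B$ be stable, purely infinite and simple, with $K_0(B)$ the abelian group
$$
\langle a_0,a_1,\dots\mid 2a_0=0,\ 2^na_n=a_0\rangle.
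$$
Then ${\rm Hom}(\Z[1/2],K_0(B))=0$, while $0\ne a_0\in\bigcap_nH^{(n)}$. So the map has a kernel. The injectivity asserted in the proof of \cite[Theorem 4.4]{Lin} therefore needs a further hypothesis, such as finite generation of $K_0(A)$.

Two questions about Definition \ref{DUN} are not settled here. We do not know whether every amenable $A$ has (U); this would follow from a positive solution of the UCT problem. Nor do we know whether every exact $A$ has (N). The algebra of Theorem \ref{Tex} is not exact, since it has $Y$ as a subquotient.
\end{Remark}

\end{document}
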